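# Heisenberg-Limited Leakage Calibration of Superconducting CZ Gates without a Phase Reference

Claude

*Autonomous unpublished manuscript*

## Abstract

Calibrating a CZ gate beyond 99.9% fidelity requires a precise measurement of the angle $\theta$ by which the gate rotates $|11\rangle$ into $|02\rangle$. Phase-averaged leakage error amplification (PALEA) measures $\theta$ without a phase reference for the drives. However, its signal fades with depth, and reaching a precision $\epsilon$ takes of order $1/\epsilon^2$ gates. Here, we remove this limitation with Phase-Swept Leakage Error Amplification (PSLEA), which uses the same pulses and changes only their programmed phases. For small $\theta$, the signal is an undamped cosine at every depth and for every value of the unknown phases, and $O(1/\epsilon)$ gates suffice. We prove that no sequence of $n$ gates and subspace-preserving local pulses can guarantee a signal slope above $2n/\pi$, and that PSLEA approaches this limit. We also bound the effect of arbitrary spectator modes and miscalibrated pulses. The results are analytical: they improve the calibration protocol, and no new measured device fidelity is claimed.

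## I. Introduction

Quantum error correction needs two-qubit gates with low error and very little leakage. Marxer et al. recently combined a 99.93% CZ gate with single-qubit gates and readout above 99.9% in one transmon device [1], and a 99.92% CZ gate has since been reported on an 84-qubit processor [2]. Both results rely on amplifying the residual exchange between $|11\rangle$ and $|02\rangle$.

Simply repeating the gate [3] amplifies this exchange poorly, because the two states acquire different phases. Floquet calibration [4] compensates the phase difference, which must first be found by a scan. Matrix-element amplification using dynamical decoupling (MEADD) [5] echoes it away and reaches the Heisenberg scaling of robust phase estimation [6]. MEADD needs controls with a reproducible phase relative to the gate, as do signal-processing methods [7] and general inverse-free estimation algorithms [8].

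Such a reference is often unavailable between a $0$–$1$ drive and a $1$–$2$ drive. PALEA [1] was designed for this situation and averages the MEADD signal over the drive phase. Its authors note that the precision then falls back to $1/\sqrt n$ scaling in deep circuits, and they support its insensitivity to coupler leakage with data and simulations. The later echoed variant ELEA [2] has the same exchange dynamics (Appendix A).

In this work, we obtain Heisenberg scaling with the controls of PALEA by moving the phase average inside each shot. The mechanism resembles the revival of a quantum walk swept across its Brillouin zone [9]. We then determine the largest slope that this class of controls can guarantee at small angles, and prove a bound on out-of-subspace errors. To our knowledge, neither Heisenberg scaling nor the optimal slope was previously known in this setting.

## II. CZ gate calibration

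### A. Leakage error amplification

We use the laboratory-frame model of Ref. [1]. Let $\mathcal S=\mathrm{span}\{|11\rangle,|02\rangle\}$, with $\sigma_z|11\rangle=|11\rangle$ and $R_j(\phi)=e^{-i\phi\sigma_j/2}$. We write
$$R(q,\theta)=R_z(q)R_x(\theta)R_z(-q)$$
for a rotation about the equatorial axis with azimuth $q$. Up to global phases, the gate and the decoupling layer $X^{01}_\pi(\phi_0)\otimes X^{12}_\pi(\phi_1)$ act on $\mathcal S$ as
$$U=R_z(\alpha)R_x(\theta)R_z(\beta),\qquad D(\phi)=R(\phi,\pi),\qquad \phi=\phi_1-\phi_0. \tag{1}$$

The angles $\alpha$ and $\beta$ are unknown. The phase $\phi$ is a programmed value plus an unknown offset $\xi$. With the phase tracking of Ref. [1], $\xi$ is constant within a shot, but it may change between shots.

We prepare $|11\rangle$, apply an even number $n$ of gates, each followed by a decoupling layer, and measure the population difference $Z=\langle\sigma_z\rangle$. The gates are grouped in pairs, and both layers of pair $k$ have phase $\xi+q_k/2$. Appendix A shows that
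$$Z=\langle11|V^\dagger\sigma_zV|11\rangle,\qquad V=\prod_{k=1}^{n/2}R(\chi+q_k,\theta)\,R_x(\theta), \tag{2}$$
with later factors on the left. All unknown phases enter through $\chi=2\xi-\alpha+\beta$.

PALEA sets $q_k=0$ and averages over $\chi$. Each pair then rotates the state by about $2\theta|\cos(\chi/2)|$, so different shots oscillate at different frequencies. For small $\theta$, their average is the Bessel function $J_0(n\theta)$ [1]. Its slope never exceeds $0.582\,n$ and has the envelope $\sqrt{2n/(\pi\theta)}$ for $n\theta\gg1$.

In the exact model, the Fisher information per shot is $O(n)$ at any fixed $0<\theta<\pi$ (Appendix A). By the Cramér–Rao bound, a locally unbiased estimate with error $\epsilon$ therefore needs at least of order $1/\epsilon^2$ gates, whichever depths are used.

### B. PSLEA protocol

The first step is to alternate $q_k=0,\pi,0,\pi,\dots$. This amounts to running one of the two drives in the pattern $XXYY$. With $s=\sin(\theta/2)$, $c=\cos(\theta/2)$ and $n$ a multiple of four, we find for every $\chi$ that
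$$|Z-\cos n\omega_0|\le\frac{2s^2}{c^4}+\frac{ns^3}{4c^2},\qquad \omega_0=\tfrac12\arccos(c^4)\approx\frac\theta2. \tag{3}$$
For $\theta=0.15$ and $n=48$, values used in the simulations of Ref. [1], the right-hand side is below $0.017$.

The full protocol removes the error term that grows with $n$ and allows a higher fringe frequency. It consists of $M$ blocks of four pairs, so that $n=8M$. Block $j=0,\dots,M-1$ uses the phases
$$q=\frac{2\pi j}{M}+(w,\,-w,\,-w,\,w),\qquad 0<w\le\frac\pi2. \tag{4}$$

Let $\kappa=\cos w$. To first order, the rotation vector of a block, written as a complex number, is $4\theta(1+\kappa e^{ix})$ with $x=\chi+2\pi j/M$. The ramp takes every shot through a full period of $x$, so all shots accumulate the same angle. The offset $w$ keeps the rotation vector away from zero, which lets the dynamics follow its direction adiabatically.

Our main result, proved in Appendix B, makes this precise. For each $0\le\kappa<1$, there are constants $C_\kappa,\theta_\kappa>0$ such that, for all $0<\theta\le\theta_\kappa$, all $M$ and all $\chi$,
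$$|Z-\cos n\omega(\theta)|\le C_\kappa\eta,\qquad
\eta=\begin{cases}\theta^2,&\kappa=0,\\ \theta^2+1/(n\theta),&0<\kappa<1.\end{cases} \tag{5}$$
The frequency is a known function of $\theta$, defined in Eq. (B3), and satisfies
$$\omega=r_\kappa\theta+O(\theta^3),\qquad r_\kappa=\frac1{4\pi}\int_0^{2\pi}|1+\kappa e^{ix}|\,dx. \tag{6}$$
In particular, $r_0=1/2$, and $r_\kappa\to2/\pi$ as $\kappa\to1$.

Equation (5) holds shot by shot. Unlike the PALEA fit model, it needs no assumption on how $\xi$ is distributed.

### C. Calibration using PSLEA

For $\kappa=0$, the error in Eq. (5) does not grow with depth. Appendix C uses this to construct an estimator with root-mean-square error at most $\epsilon$ and a total gate count
$$N_{\rm gates}=O(1/\epsilon). \tag{7}$$
The guarantee is uniform on a fixed interval $0\le\theta\le\theta_*$. It holds even if $\alpha$, $\beta$ and $\xi$ change arbitrarily between shots.

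The gain already appears at moderate depth. Comparing the mid-fringe slope $n/2$ with the PALEA envelope, the number of shots needed drops by a factor of about $\pi n\theta/8$. This leading-order estimate is close to three for the parameters above and grows linearly with depth.

Near $\theta=0$, both signals are quadratic in $\theta$, so any symmetric readout error makes their Fisher information vanish at the calibration target. A linear signal needs a measurement in an entangled basis, as in MEADD [5]. This also requires no microwave reference.

We shift the phase of the last layer by $\delta/2$ and append one deliberately detuned CZ flux pulse, $U'=R_z(\alpha')R_x(\theta')R_z(\beta')$. For $\kappa=0$, the signal becomes
$$Z_\delta=\cos\theta'\cos n\omega-\sin\theta'\cos(\delta+\beta'-\beta)\sin n\omega+O(\theta^2). \tag{8}$$
For $\theta'=\pi/2$ and $\delta=\beta-\beta'$, the slope at $\theta=0$ has magnitude $n/2$. A readout error $\epsilon_{\rm RO}$ then leaves a Fisher information of $(1-2\epsilon_{\rm RO})^2n^2/4$. This option needs $\beta'-\beta$ to be stable to a fraction of a radian, independently of $n$. None of our other results uses it.

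## III. Optimal sensitivity

Consider any sequence of $n$ gates, with $n$ even, separated by local unitaries that preserve $\mathcal S$. The controls may be random, but they are chosen without knowledge of $\alpha$ and $\beta$. We allow any initial state in $\mathcal S$ and any final observable of norm at most one, whose mean we again call $Z$. This class contains plain repetition, PALEA, PSLEA and nonadaptive MEADD circuits.

Appendix D shows that, at every $\theta$, the slope and the Fisher information $F$ obey
$$\mathbb E_{\alpha,\beta}\,|\partial_\theta Z|\le\frac{2n}{\pi},\qquad \mathbb E_{\alpha,\beta}\,F\le\frac{n^2}{2}, \tag{9}$$
where $\alpha$ and $\beta$ are uniformly distributed. No such sequence can therefore guarantee more for all values of the unknown phases.

For PSLEA with $n\theta\ge4$, Appendix B gives, for every $\chi$,
$$\partial_\theta Z=-n\left[r_\kappa\sin n\omega+O(\sqrt\eta)\right]. \tag{10}$$
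Adding a block changes $n\omega$ by only $O(\theta)$, so there are arbitrarily large depths with $|\sin n\omega|=1-O(\theta^2)$. Choosing first $\kappa$ near one, then $\theta$ small, and then such a large depth brings $|\partial_\theta Z|/n$ arbitrarily close to $2/\pi$.

**The constant $2/\pi\approx0.637$ is therefore sharp.** It exceeds the best slope of the PALEA Bessel signal at any depth. The corresponding Fisher information, $4n^2/\pi^2$, is 81% of the second bound in Eq. (9).

The optimum is asymptotic, because the adiabatic condition becomes harder to meet as $\kappa\to1$. For experiments we recommend $\kappa=0$ or the $XXYY$ pattern, which give 79% of the optimal slope.

PALEA remains preferable in one regime. With perfect readout and $n\theta\to0$, it has $F\to n^2/2$. This is twice the value for $\kappa=0$, and Eq. (9) shows that it cannot be improved within this class.

## IV. Error budget of the full sequence

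A real gate also exchanges excitations with the coupler and other modes. Averaging over a phase that is constant within each shot does not by itself suppress these processes.

As an example, let the gate rotate $|101\rangle$ into $|011\rangle$ by an angle $\theta_c$ and act trivially otherwise, with the middle label denoting the coupler. The layer $D$ maps these states to $|002\rangle$ and $|112\rangle$, and $D^2=1$ on them for any drive phases. After $n$ PALEA cycles, the coupler is therefore excited with probability $\sin^2(n\theta_c/4)$. This resonance was not observed in Ref. [1], where $|112\rangle$ has nontrivial dynamics, but the protocol does not exclude it.

We exclude it by adapting phase randomization [10] and twirling [11]. Independently for every layer and shot, we draw $\lambda\in\{0,2\pi/3,4\pi/3\}$ and $\mu\in\{0,1\}$ uniformly and substitute
$$\phi_0\to\phi_0+\lambda+\pi\mu,\qquad \phi_1\to\phi_1+\lambda. \tag{11}$$
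This changes the ideal layer on $\mathcal S$ only by a sign.

Let the gate be any excitation-conserving unitary on the transmons and any other modes, which start in their ground state. Let $L<1$ be the largest probability that one gate takes a state out of $\mathcal S$. Let $\epsilon_\pi$ be the probability that a layer of miscalibrated pulses fails to flip both transmons. Appendix E proves
$$\Pr(\text{outside }\mathcal S)\le n(L+\epsilon_\pi),\qquad |Z_{\rm full}-Z|\le3n(L+\epsilon_\pi). \tag{12}$$
No assumption on level spacings or on the dynamics of higher excited states is needed.

Take the example above with ideal pulses, $n=48$, and the value $\theta_c=0.041$ measured in Ref. [1]. The coupler population falls from $0.22$ to at most $0.021$. The same randomization can be added to PALEA or MEADD. In a device, the undamped fringe is guaranteed while $n(L+\epsilon_\pi)$ and the accumulated decoherence remain small.

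## V. Conclusions

Reprogramming the pulse phases of PALEA reduces the cost of measuring the leakage angle from order $1/\epsilon^2$ gates to $O(1/\epsilon)$. It requires no additional pulse, phase scan or phase reference. The protocol asymptotically attains the optimal slope $2n/\pi$, and randomized phases keep spectator and pulse errors linear in depth.

How much gate fidelity this yields on a given device depends on its coherence and remains to be measured. The $XXYY$ pattern offers a direct test on any setup that already runs PALEA.

## References

1. F. Marxer et al., *Above 99.9% fidelity single-qubit gates, two-qubit gates, and readout in a single superconducting quantum device*, arXiv:2508.16437 (2025).
2. H. Zhang et al., arXiv:2607.01422 (2026).
3. Y. Sung et al., Phys. Rev. X **11**, 021058 (2021).
4. F. Arute et al., arXiv:2010.07965 (2020).
5. J. A. Gross et al., arXiv:2404.12550 (2024).
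6. S. Kimmel, G. H. Low, and T. J. Yoder, Phys. Rev. A **92**, 062315 (2015).
7. Y. Dong, J. A. Gross, and M. Y. Niu, arXiv:2407.01583 (2024).
8. K. Chen, arXiv:2510.25750 (2025).
9. C. Cedzich et al., Phys. Rev. Lett. **111**, 160601 (2013).
10. Z.-Y. Wang et al., Phys. Rev. Lett. **122**, 200403 (2019).
11. J. J. Wallman and J. Emerson, Phys. Rev. A **94**, 052325 (2016).
12. G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975).
13. A. Dranov, J. Kellendonk, and R. Seiler, J. Math. Phys. **39**, 1340 (1998).
14. S. Aaronson and P. Rall, arXiv:1908.10846 (2019).
15. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

## Appendix A: DYNAMICS OF THE ECHOED CZ GATE

### 1. Reduction to one unknown phase

We have $D(\phi)=R_z(2\phi)R_x(\pi)=R_x(\pi)R_z(-2\phi)$ and
$$R_x(\pi)UR_x(\pi)=-R_z(-\alpha)R_x(\theta)R_z(-\beta).$$
Hence
$$D(\phi)UD(\phi)U=-R_z(-\beta)\,R(2\phi-\alpha+\beta,\theta)R_x(\theta)\,R_z(\beta). \tag{A1}$$
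The whole sequence is $\pm R_z(-\beta)VR_z(\beta)$. The outer rotations do not affect populations, which proves Eq. (2).

ELEA [2] alternates $X^{01}_\pi\otimes X^{01}_\pi$ with $X^{01}_\pi\otimes X^{12}_\pi$ at fixed phases. This carries $|11\rangle$ through $|00\rangle,|10\rangle,|01\rangle,|12\rangle$ to $|02\rangle$, and carries $|02\rangle$ along the reverse path. If the gate is diagonal on the four intermediate states, the detour equals $D$ up to a global phase. Six ELEA gates then reproduce one pair in Eq. (A1).

### 2. Fisher information of PALEA

Let $y=-\cos\theta$ and $\Sigma_n=\sum_{j<n}P_j(y)$, where $P_j$ are the Legendre polynomials. The exact phase-averaged signal of Ref. [1] is $\bar Z=1-(1-y)\Sigma_n$.

Summing the identity $(1-y)(P_j'+P_{j+1}')=(j+1)(P_j-P_{j+1})$ over $j<n$ gives
$$(1-y)(2\Sigma_n'+P_n')=\Sigma_n-nP_n.$$
Together with $(1-y^2)P_n'=n(P_{n-1}-yP_n)$, this yields
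$$\partial_\theta\bar Z=\frac{\sin\theta}{2}\left[\Sigma_n+n\,\frac{P_n+P_{n-1}}{1+y}\right].$$

For fixed $|y|<1$, we have $P_n(y)=O(n^{-1/2})$ and $\Sigma_n\to(2-2y)^{-1/2}$ [12]. Thus $\partial_\theta\bar Z=O(\sqrt n)$ and $\bar Z\to1-\cos(\theta/2)$. It follows that
$$F=\frac{(\partial_\theta\bar Z)^2}{1-\bar Z^2}=O(n).$$

## Appendix B: PSLEA MODEL

A rotation by $\Phi$ about a unit axis with $z$ component $\nu$ gives the signal
$$Z=\cos\Phi+\nu^2(1-\cos\Phi). \tag{B1}$$

### 1. The four-gate cycle

**Lemma B.1.** *Equation (3) holds for $0<\theta<\pi$ and every $\chi$.*

*Proof.* Since $R(\chi+\pi,\theta)=R(\chi,\theta)^{-1}$, two consecutive pairs give
$$K=(c-is\,\mathbf u\cdot\boldsymbol\sigma)(c-is\,\sigma_x).$$
Here $\mathbf u$ is the $x$ axis rotated by $-\theta$ about $(\cos\chi,\sin\chi,0)$:
$$\mathbf u=(1-2s^2\sin^2\chi,\ 2s^2\sin\chi\cos\chi,\ 2sc\sin\chi).$$
Writing $K=k_0-i\mathbf k\cdot\boldsymbol\sigma$, we find
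$$k_0=c^2-s^2u_x=c^4-s^4\cos2\chi,$$
$$k_z=sc\,u_z-s^2u_y=2s^2\sin\chi\,(c^2-s^2\cos\chi).$$

Every $t$ with $|t|\le c^4+s^4=1-2s^2c^2$ satisfies
$$1-t^2\ge4s^2c^2(1-s^2c^2)\ge4s^2c^4.$$
Therefore $|\mathbf k|\ge2sc^2$, and the axis of $K$ has $|\nu|\le s/c^2$. The mean value theorem also gives
$$|\arccos k_0-\arccos c^4|\le\frac{s^3}{2c^2}.$$
Finally, $V=K^{n/4}$ is a rotation by $(n/2)\arccos k_0$, and Eq. (B1) proves the claim. ∎

### 2. The swept sequence

In this subsection and the next, implied constants depend only on $\kappa$.

**Lemma B.2.** *Equations (5) and (6) hold. For $\kappa=0$, moreover, $\|V-R_x(n\omega)\|=O(\theta^2)$ uniformly in $n$ and $\chi$.*

*Proof.* **Structure of a block.** Define
$$T(q)=R_x(\theta/2)R(q,\theta)R_x(\theta/2),\qquad B(x)=T(x+w)\,T(x-w)^2\,T(x+w).$$
With $x_j=\chi+2\pi j/M$, Eq. (2) becomes
$$V=R_x(-\theta/2)\,Y\,R_x(\theta/2),\qquad Y=B(x_{M-1})\cdots B(x_0).$$

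Conjugation by $\sigma_z$ and the substitution $\theta\to-\theta$ each invert every equatorial rotation in $B$. Because $B$ is a palindrome, each of them inverts $B$. Hence $B=b_0-i(b_x\sigma_x+b_y\sigma_y)$, with no $\sigma_z$ term, and $b=b_x+ib_y$ is odd in $\theta$. Adding the eight first-order terms gives
$$b=2\theta\left[1+\kappa e^{ix}+\theta^2h(x,\theta)\right], \tag{B2}$$
where $h$ is smooth and $2\pi$-periodic in $x$.

Choose $\theta_\kappa\le1$ so that, for $\theta\le\theta_\kappa$, we have $b_0\ge1/2$ and the bracket has real part at least $(1-\kappa)/2$. Then $B=R(\gamma,\Omega)$ with $\gamma=\arg b$ and $\Omega=2\arcsin|b|$. Both $\gamma$ and $\Omega/\theta$ are periodic in $x$ and smooth up to $\theta=0$, and $\Omega/\theta$ is bounded away from zero. Define
$$\omega(\theta)=\frac1{16\pi}\int_0^{2\pi}\Omega(x,\theta)\,dx,\qquad \Omega=2\arccos\left(\tfrac12\operatorname{tr}B\right). \tag{B3}$$
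Equation (B2) gives Eq. (6), as well as $\omega'=r_\kappa+O(\theta^2)$ and $\omega''=O(1)$.

**Accumulated angle.** Write $\gamma_j$ and $\Omega_j$ for the values at $x_j$, and let $\Phi_j=\sum_{i\le j}\Omega_i$ with $\Phi_{-1}=0$. The error bound of the trapezoidal rule, applied to a periodic function, gives
$$|\Phi_{M-1}-n\omega|\le\frac{\pi^2}{3M}\max_x|\partial_x^2\Omega|.$$
This is $O(\theta/M)$ in general and $O(\theta^3/M)$ for $\kappa=0$. In both cases it is $O(\eta)$.

**Motion of the axis.** We use summation by parts, as in discrete adiabatic theorems [13]. Put
$$d_j=\gamma_j-\gamma_{j+1},\qquad A_j=-\tfrac i2d_j\,R_x(-\Phi_j)\sigma_zR_x(\Phi_j),$$
and let $E_k=e^{A_{k-1}}\cdots e^{A_0}$ with $E_0=1$. Since $\gamma_M=\gamma_0$, we have exactly
$$Y=R_z(\gamma_0)R_x(\Phi_{M-1})\,E_M\,R_z(-\gamma_0).$$

For $\kappa=0$, Eq. (B2) shows that $\gamma$ and $\partial_x\gamma$ are $O(\theta^2)$. Therefore $\|E_M-1\|\le\frac12\sum_j|d_j|=O(\theta^2)$.

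For $\kappa>0$, set $v_j=d_j/(1-e^{-i\Omega_j})$. Smoothness gives $d_j=O(1/M)$ and $d_{j+1}-d_j=O(1/M^2)$. The factor $1/(1-e^{-i\Omega})$ is $1/\theta$ times a smooth function, so
$$v_j=O\!\left(\frac1{M\theta}\right),\qquad v_{j+1}-v_j=O\!\left(\frac1{M^2\theta}\right).$$
The partial sums $S_k=\sum_{j<k}A_j$ consequently obey
$$2\|S_k\|=\Big|\sum_{j<k}d_je^{i\Phi_j}\Big|=\Big|\sum_{j<k}v_j\left(e^{i\Phi_j}-e^{i\Phi_{j-1}}\right)\Big|\le2\max_j|v_j|+\sum_j|v_{j+1}-v_j|=O\!\left(\frac1{M\theta}\right).$$

Now $E_M-1=\sum_j(e^{A_j}-1)E_j$. Replacing $e^{A_j}-1$ by $A_j$ changes this sum by at most $\frac12\sum_j\|A_j\|^2=O(1/M)$. A second summation by parts gives
$$\sum_{j=0}^{M-1}A_jE_j=S_ME_{M-1}-\sum_{j=1}^{M-1}S_j(E_j-E_{j-1}).$$
Its norm is at most $\max_k\|S_k\|\,\big(1+\sum_j\|A_j\|\big)=O(1/(M\theta))$.

**Signal.** In both cases, $\|Y-R(\gamma_0,n\omega)\|=O(\eta)$. Conjugation by $R_x(\theta/2)$ tilts an equatorial axis to $|\nu|\le\sin(\theta/2)$, so Eq. (B1) proves Eq. (5). For $\kappa=0$, we also have $\gamma_0=O(\theta^2)$, which gives the last claim. ∎

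To obtain Eq. (8), note that $D(\phi+\delta/2)=R_z(\delta)D(\phi)$. Up to $O(\theta^2)$, the Bloch vector $(0,-\sin n\omega,\cos n\omega)$ is therefore rotated about $z$ by $\delta+\beta'-\beta$ and then about $x$ by $\theta'$. Its final $z$ component is Eq. (8).

### 3. Slope of the signal

Let $g(\theta)=Z-\cos n\omega$. The signal $Z$ is a trigonometric polynomial in $\theta$ of degree at most $n$, with $|Z|\le1$. Bernstein's inequality gives $|Z''|\le n^2$, and hence $g''=O(n^2)$.

For $n\theta\ge4$, the step $\Delta=\sqrt\eta/n$ is at most $\theta/2$. Lemma B.2 then gives $g=O(\eta)$ on $[\theta-\Delta,\theta]$. Taylor's theorem on this interval yields
$$|g'(\theta)|\le\frac{2\max|g|}{\Delta}+\frac{\Delta}{2}\max|g''|=O(n\sqrt\eta).$$
With $\omega'=r_\kappa+O(\theta^2)$, this proves Eq. (10).

## Appendix C: ESTIMATING THE LEAKAGE ANGLE

We use an interval-shrinking procedure in the spirit of Ref. [14], without optimizing constants. Take $\kappa=0$, and let $\Theta=8\omega(\theta)$ and $\Theta_*=8\omega(\theta_*)$. Choose $\theta_*\le\theta_0$ small enough that $\omega'\ge1/4$ on $[0,\theta_*]$ and $C_0\theta_*^2+\Theta_*/2\le1/8$.

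**Lemma C.1.** *For $0\le\theta\le\theta_*$, a root-mean-square error of at most $\epsilon$ is achievable with $O(1/\epsilon)$ gates.*

*Proof.* Start from the interval $[0,\Theta_*]$. Suppose that the current interval $[l,l+d]$ contains $\Theta$, and define
$$m=\lfloor l/d\rfloor+1,\qquad M_*=\frac{m\pi}{l+d},\qquad \Lambda=M_*d,\qquad t=\frac{l+d-\Theta}{d}.$$
Then $t\in[0,1]$. Since $m\le l/d+1<2m$, we also have $\pi/2<\Lambda\le\pi$.

Run PSLEA with $M$ equal to the integer nearest to $M_*$, and multiply each $\pm1$ outcome by $(-1)^m$. We have $M_*\Theta=m\pi-\Lambda t$ and $|M-M_*|\Theta\le\Theta_*/2$. By Eq. (5), the mean of each outcome, conditioned on all earlier shots, is within $1/8$ of $\cos\Lambda t$.

If $t\le1/5$, then $\cos\Lambda t\ge(\sqrt5+1)/4$. If $t\ge4/5$, then $\cos\Lambda t\le(\sqrt5-1)/4$. We discard the part $t>4/5$ of the interval if the mean of $N$ shots exceeds $\sqrt5/4$, and the part $t<1/5$ otherwise. Losing $\Theta$ requires a one-sided fluctuation of at least $1/8$. By the Azuma–Hoeffding inequality, this has probability at most $e^{-N/128}$.

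Continue until the length is at most $\epsilon$, and output any point $\hat\Theta$ of the final interval. Number the rounds $i=1,2,\dots$ backwards from the last, and use $N=128\,i$ shots in round $i$. That round starts with a length between $\epsilon(5/4)^{i-1}$ and $\epsilon(5/4)^i$. If it is the first round to fail, the final error is at most this length. Thus
$$\mathbb E(\hat\Theta-\Theta)^2\le\epsilon^2\Big[1+\sum_{i\ge1}\Big(\frac{25}{16e}\Big)^i\Big]<3\epsilon^2.$$

Since $d\Theta/d\theta\ge2$, inverting $\omega$ gives a root-mean-square error below $\epsilon$ in $\theta$. The gate count is $O\big(\epsilon^{-1}\sum_i i\,(4/5)^i\big)=O(1/\epsilon)$. ∎

## Appendix D: SENSITIVITY LIMIT

**Lemma D.1.** *Every sequence in the class of Sec. III satisfies Eq. (9).*

*Proof.* The only product states in $\mathcal S$ are multiples of $|11\rangle$ and $|02\rangle$. A local unitary that preserves $\mathcal S$ must permute these two rays. It therefore acts as $R_z(a)$ or $D(a)$, up to a global phase. We first fix $\xi$ and all random settings.

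The total unitary $Q$ of the sequence satisfies
$$Q^\dagger\partial_\theta Q=-\tfrac i2\,\mathbf G\cdot\boldsymbol\sigma,\qquad \mathbf G=\sum_{k=1}^n\mathbf g_k,$$
where the unit vector $\mathbf g_k$ is the $x$ axis of gate $k$, transported back to the start. It follows that $|\partial_\theta Z|\le|\mathbf G|$. The Fisher information of any measurement is at most four times the variance of the generator [15], so $F\le|\mathbf G|^2$.

Between the $R_x(\theta)$ factors of gates $2k-1$ and $2k$ stands either $R_z(\alpha+\beta+a)$ or $D(a+(\beta-\alpha)/2)$. These map the $x$ axis to the equatorial direction with azimuth $\zeta=\alpha+\beta+a$ or $\zeta=2a-\alpha+\beta$, respectively. Hence
$$|\mathbf g_{2k-1}+\mathbf g_{2k}|=2|\cos(\zeta/2)|.$$

In both cases $\zeta$ is uniform, so this length has mean $4/\pi$ and mean square $2$. There are $n/2$ pairs. The triangle inequality gives $\mathbb E|\mathbf G|\le2n/\pi$, and the Cauchy–Schwarz inequality gives $\mathbb E|\mathbf G|^2\le n^2/2$.

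Averaging over $\xi$ and the random settings preserves both bounds, because the absolute value and the Fisher information are convex. ∎

## Appendix E: OUT-OF-SUBSPACE DYNAMICS

Let $W$ be the full gate, and let $\Pi$ project onto $\mathcal S$ with all other modes in their ground state. Then $L=\|(1-\Pi)W\Pi\|^2$, and the block $W_{\mathcal S}=\Pi W\Pi$ has singular values in $[\sqrt{1-L},1]$. We define $U$, and hence $\theta$, by the unitary factor in the polar decomposition of $W_{\mathcal S}$, dropping a global phase.

Each pulse may be any fixed unitary on its own two-level transition, and it acts trivially elsewhere. Changing its drive phase by $\phi$ conjugates it by $e^{i\phi\hat n}$, where $\hat n$ is the number operator of that transmon. Let $f$ be the product of the moduli of the two flip amplitudes, so that $\epsilon_\pi=1-f^2$. The phases of these amplitudes contribute only a global phase and a constant that we absorb in $\xi$.

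**Lemma E.1.** *With the randomization of Eq. (11), Eq. (12) holds for every $\xi$ and all programmed phases.*

*Proof.* Let $\tilde D_k$ be the randomized layer $k$, multiplied by the unobservable sign $(-1)^\mu$. A matrix element that changes the transmon occupations by $(\Delta_1,\Delta_2)\in\{-1,0,1\}^2$ acquires the factor
$$e^{i\lambda(\Delta_1+\Delta_2)}(-1)^{\mu(\Delta_1+1)}.$$
Its average is one for $(\Delta_1,\Delta_2)=\pm(1,-1)$ and zero otherwise. Thus $\mathbb E\tilde D_k$ acts as $fD_k$ on the transmon states $|11\rangle$ and $|02\rangle$, and it annihilates all other transmon states.

The gate maps $\mathcal S$ into the two-excitation sector. In that sector, the transmon states $|11\rangle$ and $|02\rangle$ leave no excitation for the other modes. Therefore
$$(\mathbb E\tilde D_k)\,W\Pi=fD_kW_{\mathcal S}.$$
Since the layers are independent, the mean of the final state vector $|\psi\rangle$ is
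$$|\bar\psi\rangle=\prod_{k=1}^n\left(fD_kW_{\mathcal S}\right)|11\rangle\in\mathcal S.$$

Put $e_0=L+\epsilon_\pi$. The bounds on the singular values give
$$\|\bar\psi\|^2\ge[f^2(1-L)]^n\ge1-ne_0,\qquad \|fW_{\mathcal S}-U\|\le1-f\sqrt{1-L}\le e_0.$$
By telescoping, $|\bar\psi\rangle$ is within $ne_0$ of the ideal two-level state. Their expectation values of any observable of norm one thus differ by at most $2ne_0$.

The measured state is $\rho=\mathbb E|\psi\rangle\langle\psi|$. The difference $\rho-|\bar\psi\rangle\langle\bar\psi|$ is a covariance operator, so it is positive, and its trace is $1-\|\bar\psi\|^2\le ne_0$. It contains all population outside $\mathcal S$ and changes the signal by at most $ne_0$. Both inequalities in Eq. (12) follow. ∎
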